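\documentclass[12pt]{article}
\usepackage{bm,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Vogel--Tammann--Fulcher law and fragile-to-strong crossover
in a solvable theory of the liquid-glass transition in water}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short-range lattice theory of the liquid-glass transition in water is
solved. Hydrogen bonds form and break under a valence constraint and are
coupled to a harmonic density field. This field has a flat band, which
becomes unstable at a temperature $T_0$. The Kauzmann entropy that Kitamura
obtained heuristically from such an instability is an exact term of the
entropy. Two-sided bounds, uniform in the size of the system, prove the
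Vogel--Tammann--Fulcher (VTF) law
$\tau\asymp(T-T_0)^{-1/2}e^{E/(T-T_0)}$ for the equilibrium relaxation time,
the viscosity and the inverse diffusivity. No relation between entropy and
mobility is assumed. The gap of specific heat at the glass transition is
derived. In an elastic enclosure the instability is avoided, and the VTF law
gives way to strong behaviour through an explicit crossover function.
\end{abstract}

\noindent
{\bf Pacs codes}: 64.70.Pf, 05.50.+q.\\
{\bf Key words}: water, hydrogen bond, flat band, Kauzmann paradox,
Vogel--Tammann--Fulcher law, fragile-to-strong crossover.

\section{Introduction}

Supercooled water slows down in two different ways. Moderately supercooled
water is fragile, and its relaxation times are commonly fitted by the VTF
law $\tau\propto e^{E/(T-T_0)}$. Near the glass transition it is strong,
that is, close to Arrhenius \cite{Ito}. Bulk water crystallizes in between,
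so the crossover has been followed mainly in pores \cite{Liu}.

Kitamura \cite{K0,K1} traced the VTF law to an instability of the density
fluctuations of the hydrogen bonded network. In the random phase
approximation (RPA), $N_0$ modes soften at $T_0$ and contribute what he
calls the Kauzmann entropy ($k_{\rm B}=1$),
\begin{equation}
S_{\rm K}=-\frac{N_0}{2}\,\frac{T_0}{T-T_0}. \label{SK}
\end{equation}
Two steps of his argument are assumptions. First, a macroscopic number of
modes is treated as degenerate, although the minimum of an isotropic
interaction lies on a shell of zero volume in wavevector space. Second, the
hopping amplitude is equated to the exponential of a multiple of $S_{\rm K}$
per particle. It is not computed from an equation of motion.

Other derivations of the VTF law use scaling arguments \cite{KTW,Langer} or
an assumed distribution of barriers \cite{Vilgis}; see \cite{Rev} for a
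recent review. The closest in spirit is the solution by Majumdar et al.\
\cite{Maj} for a single Landau coordinate with postulated asymmetric rates.
The rigorous super-Arrhenius laws for facilitated and plaquette models
diverge at zero temperature \cite{HT,BHM}. Jamming percolation gives an
essential singularity at positive temperature, but no matching bounds of VTF
form \cite{TBF}. The sharp law of \cite{SS} concerns the escape from a
metastable phase. The fragile-to-strong crossover has been obtained by
assuming the Adam--Gibbs relation \cite{Jagla} or a two-state activation
energy \cite{SRT}, and by simulation \cite{Ong}. We know of no published
proof of the VTF law with $T_0>0$ for the bulk equilibrium relaxation of a
short-range many-body model.

Here we remove both assumptions in a classical lattice model, and then pass
beyond the VTF regime. The main points are the following.

(1) The flat band. The limited valence of the molecules makes a macroscopic
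number of modes exactly degenerate. The RPA is exact for these modes, and
(\ref{SK}) is a term of the exact entropy.

(2) Self-trapping. Every network configuration distorts the soft modes, and
all configurations gain the same free energy by doing so. The instability
therefore selects no crystal. It only deepens the barriers between
configurations.

(3) The VTF law. Let $\tau$ be the inverse spectral gap of the whole system,
and $\tau_0$ that of the bare network. For every network and every $T>T_0$
we prove
\begin{equation}
\frac{\tau_0}{k}\le\tau\le(1+6\theta)\frac{\tau_0}{k},\qquad
k=\nu\,\erfc\frac{\gamma}{\sqrt{2T(T-T_0)}}. \label{main}
\end{equation}
Here $\nu$ is an attempt rate and $\gamma$ a coupling constant. The numbers
$\tau_0$, $1/\tau_0$ and $\theta$ stay bounded as $T\downarrow T_0>0$,
uniformly in the size. Bond correlations, viscosity and self-diffusion have
the same time scale $1/k$.

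(4) The gap of specific heat. The bond enthalpy freezes at a temperature
$T_g>T_0$ set by the observation time.

(5) The fragile-to-strong crossover. In an elastic enclosure $\tau$ is
finite at all $T>0$. For a soft enclosure the apparent activation energy
rises as in the VTF law, peaks at the avoided instability, and then falls.

The model keeps three features of water. (i) A molecule has two protons and
two lone pairs, each taking part in at most one hydrogen bond, as in
Wertheim's association models \cite{Wer}. (ii) The state of a bond polarizes
its surroundings. We describe this by a linear coupling, as Marcus and
Holstein did for charge transfer \cite{Mar,Hol}; the resulting barrier is
known to be a susceptibility \cite{GM}. (iii) Local ordering expands the
liquid, as in the cell model of \cite{Sas}.

Section 2 defines the model and solves its statics. Section 3 introduces the
dynamics, and section 4 proves (\ref{main}). Section 5 treats viscosity and
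diffusivity. Section 6 derives the Kauzmann entropy, the VTF law, the
specific heat and the crossover. Section 7 states the limits of the theory.

\section{Formulation}

The molecules occupy fixed sites. We call a proton or a lone pair an
\emph{arm}, and let $N$ be the number of arms. A possible hydrogen bond
$b=\{\alpha,\alpha'\}$ joins a proton to a lone pair of a neighbouring
molecule. The possible bonds form a finite simple bipartite graph in which
every arm has degree $z$, so there are $N_0=zN/2$ of them. The graph is
otherwise arbitrary, periodic or amorphous, in any dimension.

A \emph{slot} $i$ is either a possible bond, with $|i|=2$, or a single arm
$\{\alpha\}$, with $|i|=1$, which stands for that arm being free. A
configuration $n$ consists of occupation numbers $n_i\in\{0,1\}$ with
$\sum_{i\ni\alpha}n_i=1$ for every arm. The occupied bonds thus form a
matching, and $M(n)$ is their number. Put
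\begin{equation}
\sigma_i=\sqrt{|i|}\,n_i,\qquad
B_{\alpha i}=\begin{cases}1/\sqrt{|i|}&\alpha\in i,\\0&\alpha\notin i.
\end{cases}
\end{equation}
For every configuration,
\begin{equation}
B\sigma=\bm 1,\qquad |\sigma|^2=N, \label{cons}
\end{equation}
where $\bm 1$ is the vector of ones.

Each slot carries a real density variable $\phi_i$. Its a priori law is the
standard Gaussian, as in the model of Berlin and Kac \cite{BK}. The enthalpy
at pressure $P$ is
\begin{equation}
H=-\varepsilon M(n)-\gamma\,\sigma\cdot\phi+\tfrac12\phi\cdot V\phi
+\tfrac12 gP|\phi|^2,\qquad V=T_*(B^{\rm T}B-1), \label{H}
\end{equation}
with positive constants $\varepsilon,\gamma,T_*,g$. The matrix $V$ has zero
diagonal, and is a repulsion between slots that compete for the same arm.
The quantity $g|\phi|^2/2$ is the extra volume of the distorted network.
Thus $H$ has finite range and does not depend on $T$. With $\beta=1/T$, the
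Gibbs measure is $\mu\propto e^{-\beta U}$, where
\begin{gather}
U=H+\tfrac12T|\phi|^2=-\varepsilon M-\gamma\,\sigma\cdot\phi
+\tfrac12\phi\cdot A\phi,\\
A=\kappa+T_*B^{\rm T}B,\qquad \kappa=T-T_0,\qquad T_0=T_*-gP. \label{A}
\end{gather}
We assume $\kappa>0$ and write $\av{\cdot}$ for the average in $\mu$.

The matrix $BB^{\rm T}$ equals $1+z/2$ plus half the adjacency matrix of the
graph. Its spectrum lies in $[1,z+1]$, and $BB^{\rm T}\bm1=(z+1)\bm1$. Hence
$\ker B$ has dimension $N_0$. This is a flat band of the kind familiar from
line graphs \cite{Mie}. For $b=\{\alpha,\alpha'\}$, let $v_b$ have the entry
$1/\sqrt2$ at the slot $b$, the entries $-1/2$ at $\{\alpha\}$ and
$\{\alpha'\}$, and zero elsewhere. Then
\begin{equation}
Bv_b=0,\qquad Av_b=\kappa v_b,\qquad |v_b|=1. \label{vb}
\end{equation}
For $b\ne b'$, the product $v_b\cdot v_{b'}$ is $1/4$ if the bonds share an
arm and $0$ otherwise. The row sums of the Gram matrix are therefore
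$(z+1)/2$, and for every vector $\psi$
\begin{equation}
\sum_b(v_b\cdot\psi)^2\le\tfrac12(z+1)|\psi|^2. \label{gram}
\end{equation}

By (\ref{cons}), $\sigma-B^{\rm T}\bm1/(z+1)$ lies in $\ker B$ and has
squared norm $N_1=zN/(z+1)$. The vector $B^{\rm T}\bm1$ is an eigenvector of
$A$ with eigenvalue $\kappa_1=\kappa+(z+1)T_*$. It follows that
\begin{equation}
\sigma\cdot A^{-m}\sigma=N_1\kappa^{-m}+(N-N_1)\kappa_1^{-m},
\qquad m=1,2,\dots, \label{inv}
\end{equation}
whatever the configuration. Completing the square in $U$ now solves the
statics. Given $n$, the field $\phi$ is Gaussian with mean
$\gamma A^{-1}\sigma$ and covariance $TA^{-1}$. The law of $n$ is that of
the monomer-dimer model \cite{HL},
\begin{equation}
\pi(n)=\lambda^{M(n)}/Z_0,\qquad \lambda=e^{\beta\varepsilon}\ge1,
\label{pi}
\end{equation}
and shows no trace of the instability.

\section{Dissipative process}

The field follows the Langevin equation
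$d\phi=-\Gamma\nabla U\,dt+\sqrt{2\Gamma T}\,dW$. Let $\cN_b$ be the set of
configurations in which both arms of $b$ are free, and put $p_b=\pi(\cN_b)$.
Write $n^b$ for $n$ with the bond $b$ formed or broken. Forming $b$ adds
$2v_b$ to $\sigma$ and changes $U$ by $-\varepsilon-2\gamma v_b\cdot\phi$.
We take the rates
\begin{equation}
c_b=\begin{cases}
\nu\min(1,e^{2\beta\gamma v_b\cdot\phi})& n\in\cN_b,\\
\nu\lambda^{-1}\min(1,e^{-2\beta\gamma v_b\cdot\phi})& n_b=1,\\
0&\text{otherwise}.\end{cases}
\end{equation}
They satisfy detailed balance, and they contain no reference to $T_0$. The
Dirichlet form and the relaxation time of the whole system are
\begin{gather}
\cE(F)=\Gamma T\av{|\nabla F|^2}
+\tfrac12\sum_b\av{c_b\,[F(n^b,\phi)-F(n,\phi)]^2},\\
\tau=\sup_F\frac{\Var F}{\cE(F)}.
\end{gather}
It suffices to consider $F$ smooth in $\phi$ with bounded gradient. For the
bare network we define
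\begin{equation}
\cE_0(f)=\sum_b\sum_{n\in\cN_b}\pi(n)[f(n^b)-f(n)]^2,\qquad
\tau_0=\sup_f\frac{\Var f}{\cE_0(f)}.
\end{equation}

We first compute the hopping rate. Put
\begin{equation}
x=a^2=\frac{\gamma^2}{T\kappa},\qquad a>0,\qquad
\theta=\frac{(z+1)\nu T}{\Gamma\gamma^2}.
\end{equation}
Let $h$ be the standard Gaussian density and $Q(s)=\int_s^\infty h$. Fix $b$
and $n\in\cN_b$. Split $\phi$ into $w=\sqrt{\kappa/T}\,v_b\cdot\phi$ and the
component $\phi_\perp$ orthogonal to $v_b$. By (\ref{vb}), $w$ and
$\phi_\perp$ are independent given $n$ or $n^b$, and $\phi_\perp$ has the
same law in both cases. The product $v_b\cdot\sigma$ equals $-1$ in $n$ and
$+1$ in $n^b$. So $w$ has the density $\rho_-=h(w+a)$ given $n$, and
$\rho_+=h(w-a)$ given $n^b$. Since
$e^{2\beta\gamma v_b\cdot\phi}=e^{2aw}=\rho_+/\rho_-$, the equilibrium flux
between $n$ and $n^b$ at given $w$ is
\begin{gather}
\pi(n)\,\nu\min(\rho_+,\rho_-)=\pi(n)\,k\,\rho_0(w),\label{flux}\\
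\rho_0=\frac{h(|w|+a)}{q},\qquad q=2Q(a),\qquad k=\nu q .
\end{gather}
Here $\rho_0$ is a probability density, and $k$ is the rate in (\ref{main}).
In particular,
\begin{equation}
\cE(f)=k\,\cE_0(f)\qquad\text{if $f$ depends on $n$ only.} \label{up}
\end{equation}

Next we bound $\tau_0$ on both sides.

(i) Lower bound. Let $f=\sum_bf_bn_b$, so that $\cE_0(f)=\sum_bf_b^2p_b$. By
K\H onig's theorem the possible bonds split into $z$ matchings. Condition on
the bonds outside one of them. The bonds inside it are then independent, and
each is either blocked or present with probability $\lambda/(1+\lambda)$.
The bond $b$ is unblocked with probability $(1+\lambda)p_b$. Hence $\Var f$
is at least $\lambda(1+\lambda)^{-1}\sum f_b^2p_b$, summed over that
matching. Adding the $z$ inequalities gives
\begin{equation}
\cE_0(f)\le2z\Var f\qquad\text{for linear } f. \label{lin}
\end{equation}
Each of the $2z-1$ bonds meeting $b$, including $b$, is absent with
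conditional probability at least $1/(1+\lambda)$. Therefore
\begin{equation}
p_b\ge(1+\lambda)^{1-2z}. \label{pb}
\end{equation}

(ii) Upper bound. The Jerrum--Sinclair chain picks a uniformly random edge.
It proposes to remove the edge if it is present, and to add it if both ends
are free. If exactly one end is covered, it proposes to exchange the edge
with the one covering that end. Proposals are accepted by the Metropolis
rule for (\ref{pi}). Chen et al.\ \cite{Chen} proved that on every simple
graph with $N_0$ edges and maximum degree $z$, for $\lambda\ge1$, its
Dirichlet form satisfies
\[
\Var f\le C\lambda^3\ln^2(1+\lambda)\,zN_0\,\cE_{\rm JS}(f)
\]
with an absolute constant $C$. Additions and removals contribute $\cE_0$ to
$N_0\cE_{\rm JS}$. An exchange contributes
$\lambda\pi(n)[f(n^b)-f(n^{b'})]^2$, where $b,b'$ share an arm and
$n\in\cN_b\cap\cN_{b'}$. Bound this square by
$2[f(n^b)-f(n)]^2+2[f(n^{b'})-f(n)]^2$. Each $b$ has $2(z-1)$ partners, so
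$N_0\cE_{\rm JS}\le4z\lambda\cE_0$. Using $\ln^2(1+\lambda)\le\lambda$ and
(\ref{lin}), we obtain
\begin{equation}
\frac1{2z}\le\tau_0\le4Cz^2e^{5\beta\varepsilon}. \label{tau0}
\end{equation}

\section{Relaxation time}

The lower bound in (\ref{main}) follows at once from (\ref{up}). For the
upper bound we must control recrossings of the barriers, at all bonds
simultaneously. We split the variance and estimate differences of
conditional means by a flow, in the manner of Menz and Schlichting
\cite{MS}. The flat band allows each flow to run along a single local
direction $v_b$, so that no constant depends on $N$.

(I) One bond. We claim that
\begin{equation}
\Big|\int(\rho_\pm-\rho_0)F\,dw\Big|^2\le\frac{5}{xq}
\int\rho_\pm(\partial_wF)^2dw. \label{one}
\end{equation}
By symmetry it is enough to treat $\rho_+$. Put
$j(w)=\int_{-\infty}^w(\rho_0-\rho_+)$. The integral on the left equals
$\int j\,\partial_wF$. By the Schwarz inequality we need
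$\int j^2/\rho_+\le5/(xq)$. The ratio $\rho_0/\rho_+$ is nonincreasing, so
$j\ge0$. We use $Q(s)\le h(s)/s$ for $s>0$, which also gives
\begin{equation}
q\le2h(a)/a,\qquad xq\le2ah(a)\le2h(1)<\tfrac12. \label{mills}
\end{equation}
For $w\le0$ we have $j\le Q(a+|w|)/q$ and $\rho_+=h(a+|w|)$. This half line
contributes at most
\[
\frac1{q^2}\int_a^\infty\frac{Q^2}{h}\,ds\le\frac{Q(a)}{q^2a^2}
=\frac1{2xq}.
\]
For $w\ge0$ we have $j\le Q(w-a)$. The interval $0\le w\le a$ contributes at
most
\[
\sqrt{2\pi}\int_0^ae^{s^2/2}ds\le\sqrt{2\pi}\int_0^ae^{as/2}ds
\le\frac{2}{a\,h(a)}\le\frac4{xq}.
\]
Since $Q\le\sqrt{\pi/2}\,h$ on $[0,\infty)$, the range $w\ge a$ contributes
at most $\sqrt{\pi/2}\int_0^\infty Q=1/2\le1/(4xq)$. The three contributions
add up to less than $5/(xq)$, which proves (\ref{one}).

Fix $b$, $n\in\cN_b$ and $\phi_\perp$. Regard $F_-=F(n,\cdot)$ and
$F_+=F(n^b,\cdot)$ as functions of $w$, and put
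\[
I=k\int\rho_0(F_+-F_-)^2dw,\qquad
Y_\pm=\int\rho_\pm(v_b\cdot\nabla F_\pm)^2dw .
\]
Since $\partial_w=\sqrt{T/\kappa}\,v_b\cdot\nabla$, (\ref{one}) reads
\begin{equation}
\Big|\int(\rho_\pm-\rho_0)F_\pm\,dw\Big|^2\le RY_\pm,\qquad
R=\frac{5T^2}{\gamma^2q}=\frac{5\theta\,\Gamma T}{(z+1)k}. \label{R}
\end{equation}
The difference of the means $\Delta=\int\rho_+F_+-\int\rho_-F_-$ can be
written as
\[
\Delta=\int\rho_0(F_+-F_-)+\int(\rho_+-\rho_0)F_+-\int(\rho_--\rho_0)F_- .
\]
Hence $|\Delta|\le\sqrt{I/k}+\sqrt{RY_+}+\sqrt{RY_-}$. The Schwarz
inequality with the weight $d=2\Gamma T/(z+1)$ gives
\begin{equation}
\Delta^2\le\Big(\frac1k+\frac{2R}{d}\Big)(I+dY_++dY_-)
=\frac{1+5\theta}{k}(I+dY_++dY_-). \label{Delta}
\end{equation}

(II) All bonds. Let $\bar F(n)$ be the average of $F$ given $n$. The law of
$\phi_\perp$ is the same for $n$ and $n^b$, so $\bar F(n^b)-\bar F(n)$ is
the average of $\Delta$ over $\phi_\perp$. Average (\ref{Delta}) over
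$\phi_\perp$, use Jensen's inequality, multiply by $\pi(n)$, and sum over
$n\in\cN_b$ and $b$. By (\ref{flux}), the terms $I$ add up to the jump part
of $\cE(F)$. Because $\pi(n)\le\pi(n^b)$, the terms $dY_\pm$ add up to at
most $d\sum_b\av{(v_b\cdot\nabla F)^2}$. By (\ref{gram}) this is at most
$\Gamma T\av{|\nabla F|^2}$. Thus
\begin{equation}
k\,\cE_0(\bar F)\le(1+5\theta)\,\cE(F). \label{low}
\end{equation}
The conditional covariance of $\phi$ is at most $T/\kappa$, so the Gaussian
Poincar\'e inequality gives
\begin{equation}
\av{(F-\bar F)^2}\le\frac{\cE(F)}{\Gamma\kappa}. \label{fast}
\end{equation}
Since $\Var F=\Var\bar F+\av{(F-\bar F)^2}$, we find
$\tau\le(1+5\theta)\tau_0/k+1/(\Gamma\kappa)$. Finally, by (\ref{mills}) and
(\ref{tau0}),
\[
\frac1{\Gamma\kappa}=\frac{\theta\,xq}{(z+1)k}\le\frac{\theta\,\tau_0}{k}.
\]
This completes the proof of (\ref{main}). The two bounds coincide in the
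limit $\theta\to0$ of a fast field.

\section{Viscosity and diffusivity}

The time $\tau$ governs typical fluctuations and not only rare ones. Let
$f=\sum_bf_bn_b$ be any nonzero linear observable, such as the occupation of
one bond, a density wave of bonds, or a stress carried by the bonds. Its
normalized equilibrium autocorrelation $\Psi_f(t)$ is a mixture of
exponentials. Their rates are at least $1/\tau$. Their mean rate is
$\cE(f)/\Var f\le2zk$, by (\ref{up}) and (\ref{lin}). Jensen's inequality
then gives, for all $t\ge0$,
\begin{equation}
e^{-2zkt}\le\Psi_f(t)\le e^{-t/\tau}. \label{Psi}
\end{equation}
We define the viscosity of the network by the Green--Kubo formula for a bond
stress $f$. It is $\eta=G_\infty\tau_{\rm M}$, where $G_\infty$ is
$\beta\Var f$ per unit volume and $\tau_{\rm M}=\int_0^\infty\Psi_f\,dt$ is
the Maxwell time. From (\ref{Psi}),
\begin{equation}
\frac1{2zk}\le\tau_{\rm M}\le\tau. \label{tM}
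\end{equation}
By (\ref{pi}), $\Var f$ has no singularity at $T_0$.

To define diffusion, let the molecules occupy a periodic Bravais lattice,
with a translation-invariant graph of bonds. Give the molecules labels. When
a bond forms or breaks, its two molecules exchange places with probability
$1/2$. This leaves the process $X=(n,\phi)$ unchanged.

Follow one molecule, and let $D$ be the limit of the variance of its
displacement along a unit vector $\ell$, divided by $2t$. For a bond $b$ of
the molecule at the origin, let $r_b$ be the position of the other molecule.
Let $X^b=(n^b,\phi)$, and let $\tilde X^b$ be $X^b$ seen from $r_b$. The
environment seen from the tagged molecule is reversible with respect to
$\mu$. The variational formula for such processes \cite{DFGW,Spohn} states
that $D=\inf_F\cD(F)$, with
\begin{align}
\cD(F)=\cE(F)&-\tfrac14\sum_{b\ni0}\av{c_b[F(X^b)-F(X)]^2}\notag\\
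&+\tfrac14\sum_{b\ni0}\av{c_b[\ell\cdot r_b+F(\tilde X^b)-F(X)]^2}.
\label{DF}
\end{align}
The sums run over the $4z$ possible bonds of the molecule at the origin.
Note that $\cD\ge\cE/2$, and that $\av{c_b}=2kp_b$. Taking $F=0$ gives
$D\le2zk\max_b|r_b|^2$.

For the lower bound, consider the probability measure
$\mu_b=c_b\mu/(2kp_b)$. By (\ref{flux}) it is invariant under
$X\mapsto X^b$. Under $\mu_b$ the variable $w$ has the density $\rho_0$, and
the law of $n$ is at most $\pi/(2p_b)$. Therefore (\ref{R}) and the Schwarz
inequality give
\[
|\mu_b(F-\bar F)|^2\le\frac{R\,\cE(F)}{2p_b\Gamma T},\qquad
|\mu_b(\bar F)-\av F|^2\le\frac{\tau\,\cE(F)}{2p_b}.
\]
With $\tau'=\tau+R/(\Gamma T)\le(1+16\theta)\tau_0/k$, it follows that
$|\mu_b(F)-\av F|^2\le2\tau'\cD(F)/p_b$.

Now apply Jensen's inequality to one term of the last sum in (\ref{DF}):
\[
\cD(F)\ge\tfrac12kp_b\,[\ell\cdot r_b+\mu_{b'}(F)-\mu_b(F)]^2,
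\]
where $b'$ is $b$ translated by $-r_b$, so that $p_{b'}=p_b$. Hence
$|\ell\cdot r_b|\le\sqrt{2\cD/(kp_b)}+2\sqrt{2\tau'\cD/p_b}$. Squaring, we
obtain for every $b$
\begin{equation}
\frac{p_b\,(\ell\cdot r_b)^2}{4+16(1+16\theta)\tau_0}\,k\le D\le
2z\max_{b''}|r_{b''}|^2\,k. \label{D}
\end{equation}
We assume from now on that the vectors $r_b$ span the space.

\section{The Kauzmann paradox and the VTF law; specific heat and
fragile-to-strong crossover}

We first cool at fixed pressure, with $T_0>0$ and $T_0<T\le T_1$ for a fixed
$T_1$. The symbol $\asymp$ means equality up to positive factors bounded
above and below. These factors, and all error terms, depend only on $z$,
$T_1$, the parameters of the model and, for $D$, the vectors $r_b$. They do
not depend on $T$ or $N$.

(I) The Kauzmann entropy. By (\ref{inv}), the free enthalpy is
\begin{equation}
\Omega=-T\ln Z_0+\frac T2\ln\det\{1+\beta(V+gP)\}
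-\frac{\gamma^2}2\Big(\frac{N_1}\kappa+\frac{N-N_1}{\kappa_1}\Big).
\end{equation}
The second term is the static RPA expression. Its flat band part is
$\frac12N_0T\ln(1-T_0/T)$, which is the singular term in Eq.~(6.15) of
\cite{K0}. The other eigenvalues of $A$ are at least $T_*$. Therefore
\begin{equation}
S=-\frac{\partial\Omega}{\partial T}
=S_{\rm K}-\frac{N_0}2\ln\Big(1-\frac{T_0}T\Big)
-\frac{N_1\gamma^2}{2(T-T_0)^2}+O(N), \label{S}
\end{equation}
with $S_{\rm K}$ exactly as in (\ref{SK}). The double pole is the entropy
lost by self-trapping, and is absent from \cite{K0}. The entropy increases
with $T$ and tends to $-\infty$ at $T_0$. So any fixed reference value below
$S(T_1)$ is crossed at a unique Kauzmann temperature $T_{\rm K}>T_0$, where
$\tau$ is still finite.

(II) The VTF law. For all $x>0$ we have $q\asymp e^{-x/2}/(1+\sqrt x)$, with
absolute constants. Moreover
\[
\frac x2=\frac{E}{T-T_0}-\frac ET,\qquad E=\frac{\gamma^2}{2T_0}.
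\]
Combining (\ref{main}), (\ref{pb}), (\ref{tau0}), (\ref{tM}) and (\ref{D})
gives
\begin{equation}
\tau\asymp\tau_{\rm M}\asymp\frac1D\asymp
\frac1{\sqrt{T-T_0}}\exp\frac{E}{T-T_0}. \label{VTF}
\end{equation}
This is the VTF law, with its constant and the power in its prefactor. The
Stokes--Einstein relation holds in the form $D\tau_{\rm M}\asymp1$. Since
$dT_0/dP=-g<0$, compression increases $k$, in line with the diffusion
anomaly of water.

The relation postulated in \cite{K0} becomes a consequence, with a definite
coefficient:
\begin{equation}
\ln\frac k\nu=\frac{\gamma^2}{TT_0}\,\frac{S_{\rm K}}{N_0}+O(\ln(2+x)).
\end{equation}
The instability alone is not enough for it. If $\gamma=0$, the network and
the field are independent and $\tau=\max(\tau_0/\nu,1/\Gamma\kappa)$. This
is only a power law, although $S_{\rm K}$ is unchanged.

(III) The gap of specific heat. Let $C_F(t)$ be the connected
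autocorrelation of $F$. At time $t$ after a small temperature step, the
linear response of the enthalpy per arm is
$c(t)=\beta^2[C_H(0)-C_H(t)]/N$. It tends to the equilibrium specific heat
$c_{\rm eq}$.

By (\ref{inv}), $\bar H=-\varepsilon M+\text{const}$. For $G=H-\bar H$, a
Gaussian integration gives
\[
\av{G^2}=\gamma^2T^3\,\sigma\cdot A^{-3}\sigma
+\tfrac12T^2\operatorname{tr}(1-TA^{-1})^2=O(N\kappa^{-3}).
\]
We have $\av{GF}=\av{G(F-\bar F)}$, and $C_G$ is positive and decreasing. So
(\ref{fast}) implies
\[
t\,C_G(t)\le\int_0^\infty C_G\,dt'=\sup_F\{2\av{GF}-\cE(F)\}
\le\frac{\av{G^2}}{\Gamma\kappa}.
\]
Thus $C_G(t)=O(N\kappa)$ when $\Gamma\kappa t\ge(T_0/\kappa)^4$. The cross
correlation of $G$ and $\bar H$ is at most $\sqrt{C_GC_{\bar H}}$. Also
$\Var M\asymp N$, by (\ref{lin}), (\ref{pb}) and (\ref{tau0}). For such
times,
\begin{equation}
c(t)=c_{\rm eq}-\Delta c\,\Psi_M(t)+O(\sqrt\kappa),\qquad
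\Delta c=\frac{\beta^2\varepsilon^2\Var M}{N}\asymp1. \label{gap}
\end{equation}
Define $T_g$ for a long observation time $t$ by $k(T_g)\,t=1$. Then
$T_g-T_0\sim E/\ln(\nu t)$, so the condition on $t$ holds around $T_g$. By
(\ref{Psi}), $\Psi_M$ is close to $0$ when $kt\gg1$ and close to $1$ when
$kt\ll1$. The specific heat therefore falls below its equilibrium curve by
$\Delta c$ on cooling through $T_g$. In contrast to \cite{K0}, it is the
bond enthalpy that freezes. The soft modes stay in equilibrium with the
frozen network.

(IV) The fragile-to-strong crossover. Now let the liquid fill an elastic
enclosure, so that the pressure rises linearly with the extra volume:
\[
gP=gP_0+u\av{|\phi|^2}/N_1,\qquad u>0.
\]
Cooling at fixed total volume, with a linearly compressible background, has
this form too. The condition defines a curve in the $(T,P)$ plane, and the
bounds of sections 3--5 hold at each of its points. It closes the RPA in the
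same way as the mean spherical constraint \cite{LW}.

Put $T_c=T_*-gP_0$ and assume $T_c>0$. From (\ref{A}) and (\ref{inv}),
\begin{equation}
\kappa=T-T_c+u\Big[\frac{\gamma^2}{\kappa^2}+\frac{\gamma^2}{z\kappa_1^2}
+\frac{T}{N_1}\operatorname{tr}A^{-1}\Big]. \label{self}
\end{equation}
The bracket is a decreasing function of $\kappa$ that diverges at $\kappa=0$.
Also $\operatorname{tr}A^{-1}/N_1=O(1/\kappa)$. So there is a unique root
$\kappa(T)>0$ for each $T\ge0$. It increases with $T$, and
$\kappa(T)=\kappa_0+O(T)$ as $T\to0$, with $\kappa_0>0$ independent of $N$.
The poles in (\ref{S}) and (\ref{VTF}) are never reached.

For $0<T\le T_1$, (\ref{main}) and (\ref{tau0}) give
\begin{equation}
\ln\nu\tau=\frac{\gamma^2}{2T\kappa(T)}+O(\ln(2+x))+O(1+\beta\varepsilon),
\label{lntau}
\end{equation}
with errors uniform in $u$ as well. The same holds for $\tau_{\rm M}$ and
$1/D$. As $T\to0$, every limit point of $T\ln\nu\tau$ lies between
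$\gamma^2/2\kappa_0$ and $\gamma^2/2\kappa_0+5\varepsilon$. The liquid is
therefore strong at low temperature.

For a soft enclosure, $u\to0$, the whole crossover is explicit. In each case
below the rescaled form of (\ref{self}) is monotone in the unknown, and the
omitted terms vanish locally uniformly. Hence the root converges, uniformly
in $N$. We denote by $E_{\rm a}$ the slope of the limiting form of $\ln\tau$
against $1/T$.

(i) $T>T_c$ fixed. Here $\kappa\to T-T_c$, and (\ref{VTF}) is recovered with
$T_0=T_c$. The slope $E_{\rm a}=\gamma^2(2T-T_c)/2(T-T_c)^2$ increases on
cooling.

(ii) $T=T_c+\omega s$, with $\omega=(u\gamma^2)^{1/3}$ and $s$ fixed. With
$\kappa=\omega/y$, (\ref{self}) becomes $1/y=s+y^2+O(\omega^2+\omega y)$.
Therefore
\begin{equation}
\lim_{u\to0}\omega\ln\nu\tau=\frac{\gamma^2}{2T_c}\,y(s),\qquad
y^3+sy=1,\quad y>0. \label{cross}
\end{equation}
Since $dy/ds=-y^2/(1+2y^3)$,
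\begin{equation}
E_{\rm a}=\frac{\gamma^2T_c}{2\omega^2}\,\frac{y^2}{1+2y^3}.
\end{equation}
This has a single maximum, $\gamma^2T_c/6\omega^2$, at $y=1$, that is, at
$s=0$.

(iii) $0<T<T_c$ fixed. Here $\kappa/\sqrt u\to\gamma/\sqrt{T_c-T}$, so that
\begin{equation}
\lim_{u\to0}\sqrt u\,\ln\nu\tau=\frac{\gamma\sqrt{T_c-T}}{2T},\qquad
E_{\rm a}=\frac{\gamma\,(2T_c-T)}{4\sqrt{u(T_c-T)}}.
\end{equation}
Now $E_{\rm a}$ decreases on cooling, towards the constant
$\frac12\gamma\sqrt{T_c/u}$.

The Arrhenius plot thus changes from convex to concave, to leading order, at
the very temperature at which the VTF law of regime (i) would diverge. The
peak of $E_{\rm a}$ exceeds its final value by the factor
$\frac13\sqrt{T_c/\omega}$.

\section{Concluding Remarks}

We have derived the Kauzmann entropy, the VTF law and the gap of specific
heat from a short-range enthalpy and an equation of motion. The
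macroscopic degeneracy assumed in \cite{K0} follows from the valence
constraint. The assumed relation between hopping and entropy follows from
self-trapping in the flat band. The bounds hold for every size of the
system, fix the prefactor of the VTF law up to constants, and extend to a
fragile-to-strong crossover.

The stiff part of the interaction is immaterial for (\ref{main}). One may
replace $T_*B^{\rm T}B$ in $A$ by $B^{\rm T}KB$ for any positive
semidefinite kernel $K$ between arms, of any range. Indeed $A\ge\kappa$ and
(\ref{vb}) still hold. Switching a bond then changes
$\sigma\cdot A^{-1}\sigma$ by $1/\kappa$ times the change of $|\sigma|^2$,
which is zero, so (\ref{pi}) holds too. Sections 3 and 4 use nothing else
about $A$.

The results are theorems about the model (\ref{H}), whose limits should be
kept in mind. It is classical, its molecular sites are fixed, and we have
not treated the phonons and boson peaks of \cite{K0} or fitted any data. The
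solution relies on a harmonic field and on an equal coupling for bonded and
free arms. On an isobar the barrier diverges because the distortion grows
like $1/(T-T_0)$, and not because a length grows. A real liquid must cut
this growth off, and experiments show no clear sign of a true divergence
\cite{Rev}. An elastic enclosure is one cutoff for which the theory remains
solvable. Whether local anharmonicity gives a similar crossover at fixed
pressure is left open.

\end{document}
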